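\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pmcg}{\operatorname{PMCG}}
\newcommand{\cpmcg}{\pmcg_c}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Hc}{H_{\mathrm{cts}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

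\title[Cohomology of big pure mapping class groups]{Cohomology of pure mapping class groups of big genus zero and one surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the first integral cohomology of the pure mapping class group of every infinite type genus zero surface, answering a question of Domat and Plummer. We then compute the continuous cohomology ring of these groups in all degrees. It splits off the ordinary integral cohomology, and the complement consists of the classes that vanish on all finite type subsurfaces. In genus one we compute the second continuous cohomology, which is uncountable and vanishes on all finite type subsurfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Aramayona, Patel and Vlamis \cite{APV} computed $H^1(\pmcg(S);\ZZ)$ for infinite type surfaces $S$ of genus at least two. Domat and Plummer \cite{DP} proved that this group vanishes in genus one. In genus zero they constructed uncountably many classes that do not factor through a forgetful map to a finite type sphere, and they asked for an explicit description of the whole group. Later work showed that the homology is very large. The abelianization of $\pmcg(S)$ contains an uncountable rational vector space \cite{Domat}, and in finite genus the homology is uncountable in every positive degree \cite{PW}.

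We answer the question of Domat and Plummer and extend the answer to every degree. Let $S$ be an orientable infinite type surface without boundary, and fix a metric on its space of ends $E$. In genus zero, a simple closed curve $\gamma$ cuts $E$ into a clopen set $U$ and its complement. A homomorphism $\phi\colon\pmcg(S)\to\ZZ$ then gives a function $q_\phi(U)=\phi(T_\gamma)$, where $T_\gamma$ is the Dehn twist.

\begin{theorem}\label{thm:H1}
Let $S$ be an infinite type surface of genus zero. The map $\phi\mapsto q_\phi$ identifies $H^1(\pmcg(S);\ZZ)$ with the group of integer valued functions $q$ on the clopen subsets of $E$ that vanish on all sets of sufficiently small diameter, satisfy $q(U)=q(E\setminus U)$, and satisfy
\begin{equation}\label{eq:quad}
q(X\cup Y\cup Z)=q(X\cup Y)+q(X\cup Z)+q(Y\cup Z)-q(X)-q(Y)-q(Z)
\end{equation}
for disjoint $X,Y,Z$. For every such $S$,
\[
H^1(\pmcg(S);\ZZ)\cong\bigoplus_{\NN}\prod_{\NN}\ZZ .
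\]
\end{theorem}

In degree $k$ we evaluate a class on the torus spanned by the twists about $k$ disjoint curves. Call clopen sets $U$ and $V$ \textbf{compatible} if one of $U,E\setminus U$ is disjoint from one of $V,E\setminus V$. Pairwise compatible sets are cut off by disjoint curves, so a class $\phi$ of degree $k$ gives a function $q_\phi(U_1,\dots,U_k)$. A \textbf{lantern form} of degree $k$ with values in an abelian group $A$ is an $A$-valued function $q$ of $k$ pairwise compatible clopen sets with the following properties.
\begin{enumerate}
\item[(L1)] It is alternating, it is unchanged when an argument is replaced by its complement, and it is zero when an argument has at most one point.
\item[(L2)] If $E=W\sqcup X\sqcup Y\sqcup Z$ is a clopen partition and each entry of $\mathbf U=(U_2,\dots,U_k)$ lies in one of the four parts, then
\[
q(X\cup Y,\mathbf U)+q(X\cup Z,\mathbf U)+q(Y\cup Z,\mathbf U)=q(W,\mathbf U)+q(X,\mathbf U)+q(Y,\mathbf U)+q(Z,\mathbf U).
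\]
\end{enumerate}
We call $q$ \textbf{tame} if for every $0\le r<k$ and every $U_1,\dots,U_r$ there is an $\epsilon>0$ such that $q(U_1,\dots,U_k)=0$ whenever $U_{r+1},\dots,U_k$ all have diameter less than $\epsilon$. Write $Q^k(E;A)$ for the group of tame lantern forms. We write $\Hc^*$ for the cohomology of continuous cochains.

\begin{theorem}\label{thm:cts}
Let $S$ be an infinite type surface of genus zero and let $A$ be a discrete abelian group. For every $k$, the map $\phi\mapsto q_\phi$ is an isomorphism
\[
\Hc^k(\pmcg(S);A)\cong Q^k(E;A).
\]
If $A$ is a ring, cup product corresponds to the shuffle product of alternating functions.
\end{theorem}

The proof gives explicit cocycles, namely locally finite series of products of winding numbers of cross-ratios of ends (Proposition~\ref{prop:extend}). For ordinary cohomology we obtain a version of automatic continuity in all degrees. Let $\cJ^*\subset H^*(\pmcg(S);\ZZ)$ be the ideal of classes that vanish on the pure mapping class group of every finite type subsurface.

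\begin{theorem}\label{thm:split}
Let $S$ be an infinite type surface of genus zero. Continuous integral cohomology embeds in ordinary cohomology, and
\[
H^*(\pmcg(S);\ZZ)=\Hc^*(\pmcg(S);\ZZ)\oplus\cJ^*.
\]
Moreover, $\cJ^k=0$ if and only if $k\le1$.
\end{theorem}

By Theorem~\ref{thm:cts}, a continuous class in genus zero is determined by its restrictions to finite type subsurfaces. This fails in every positive finite genus, and we can say by how much in degree two. Consider integer valued functions that are defined on the clopen sets of diameter less than some $\epsilon>0$, vanish on sets with at most one point, and satisfy \eqref{eq:quad}. Let $\cG(E)$ be the group of their germs as $\epsilon\to0$. Let $\cM(E)$ be the subgroup of germs of finitely additive integer valued measures on $E$ that vanish on isolated points and have total mass divisible by $12$.

\begin{theorem}\label{thm:one}
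Let $S$ be an infinite type surface of genus one. Then $\Hc^1(\pmcg(S);A)\cong\Hom(\ZZ/12\ZZ,A)$ for every discrete abelian group $A$, and
\[
\Hc^2(\pmcg(S);\ZZ)\cong\cG(E)/\cM(E).
\]
The latter group contains $\prod_\NN\ZZ/\bigoplus_\NN\ZZ$ and restricts to zero on the compactly supported mapping class group. In finite genus at least two, the kernel of this restriction in degree two is $\cG(E)$.
\end{theorem}

The relations (L1) and (L2) describe the cohomology of the compactly supported subgroup, so the work lies in passing to its closure. To extend a tame form, we construct a basis of cohomology that is adapted both to an exhaustion of $S$ and to the complements of its terms. To prove that the extension is unique, we correct a primitive on the compactly supported subgroup until it is locally constant, and then carry it to the closure by a generic barycentric subdivision. In degree one, the necessity of tameness is \cite[Lemma 2.6]{DP}. Our proof of Theorem~\ref{thm:split} uses a multilinear form of that argument.

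We do not compute the ideal $\cJ^*$. It contains $\Ext(H_{k-1}(\pmcg(S);\ZZ),\ZZ)$ in degree $k$, which suggests the following.

\begin{question*}
In genus zero, is $\cJ^k=\Ext(H_{k-1}(\pmcg(S);\ZZ),\ZZ)$ for all $k$?
\end{question*}

Homology has integer coefficients unless we say otherwise. A \textbf{hole} of a surface is a puncture or a boundary component.

\section{Background}

\subsection{Big pure mapping class groups}\label{sec:setup}

From now on $S$ has infinite type and finite genus. Let $G=\pmcg(S)$ be the group of mapping classes that fix every end, with the topology induced by the compact-open topology. Let $\Gamma=\cpmcg(S)$ be the countable subgroup of compactly supported classes. The group $G$ is Polish \cite{APV}, and $\Gamma$ is dense in it \cite{PV}.

Choose clopen partitions $\cP_1,\cP_2,\dots$ of $E$ with mesh tending to zero, such that $\cP_1$ has three members and $\cP_{n+1}$ is obtained by splitting each member of $\cP_n$ that has more than one point into two \textbf{children}. The members of $\cP_1$ are the children of $V_0=E$. List all the members with more than one point as $V_1,V_2,\dots$ in order of nondecreasing level, where the \textbf{level} $|j|$ is the $n$ with $V_j\in\cP_n$.

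By the classification of surfaces, $S$ is a union of subsurfaces $P_0,P_1,\dots$ glued according to this tree of sets. Each $P_j$ has three holes, and $P_0$ carries all the genus. There is one hole of $P_j$ for each child of $V_j$, and it is a puncture exactly when the child is a single point. For $j\ge1$ the remaining hole is a curve $\gamma_j$, which bounds a planar subsurface $D_j\supset P_j$ with space of ends $V_j$.

A \textbf{block} is a finite connected union of the $P_j$, or one of the $D_j$. For a block $R$, the group $\Gamma(R)=\cpmcg(R)$ is generated by Dehn twists and embeds in $\Gamma$; see \cite{FM} for this and the other standard facts that we use. Let $K_l$ be the union of $P_0$ and the $P_j$ with $|j|<l$. Its holes correspond to the members of $\cP_l$. Let $N_n\subset G$ consist of the classes with a representative that is the identity on $K_n$, and put
\[
\Gamma_l=\Gamma(K_l),\qquad \Delta_n=\Gamma\cap N_n=\prod_{|j|=n}\Gamma(D_j).
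\]
The $\Gamma_l$ exhaust $\Gamma$. The $N_n$ are open subgroups forming a neighborhood basis of the identity, so $G$ is zero-dimensional. If $n>l$, then $\Gamma_l$ and $\Delta_n$ generate their direct product. If $n<l$, then $\Gamma_l\cap\Delta_n=\prod_{|j|=n}\Gamma(D_j\cap K_l)$.

\subsection{Abelian cycles}

Commuting elements $g_1,\dots,g_k$ of a group define a homology class $\{g_1,\dots,g_k\}$, the image of the fundamental class of $\ZZ^k$. In the bar complex it is represented by
\begin{equation}\label{eq:torus}
\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,[g_{\sigma(1)}|\cdots|g_{\sigma(k)}].
\end{equation}
This class is alternating and invariant under simultaneous conjugation. As a function of $g_1$, it is a homomorphism on the centralizer of $g_2,\dots,g_k$. When the $g_i$ are twists about disjoint curves we call it a \textbf{twist cycle}.

\subsection{Polish groups and automatic continuity}

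\begin{theorem}[\cite{Dudley}]\label{thm:dudley}
A homomorphism from a Polish group to a discrete free abelian group is continuous.
\end{theorem}

The case $k=1$ of the next lemma is due to Specker \cite{Specker}.

\begin{lemma}\label{lem:specker}
A multilinear map $(\ZZ^\NN)^k\to\ZZ$ depends on only finitely many coordinates.
\end{lemma}

\begin{proof}
By induction, the multilinear maps in $k-1$ variables form a free abelian group, with the products of coordinates as a basis. A multilinear map in $k$ variables is a homomorphism from $\ZZ^\NN$ to this group. By Theorem~\ref{thm:dudley} it factors through finitely many coordinates.
\end{proof}

The following lemma lets us work on a dense subgroup. It is a Baire category analogue of Moore's use of cochains that are defined almost everywhere \cite{Moore}. The selection step is a variant of Michael's zero-dimensional selection theorem \cite{Michael}.

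\begin{lemma}\label{lem:dense}
Let $\Gamma$ be a dense subgroup of a zero-dimensional Polish group $G$, let $A$ be a discrete abelian group, and let $\omega\colon G^k\to A$ be a continuous cocycle with $k\ge2$. Suppose that $\omega|_\Gamma=\delta f$ for a locally constant $f\colon\Gamma^{k-1}\to A$. Then $\omega$ is the coboundary of a continuous cochain on $G$.
\end{lemma}

\begin{proof}
We start with the selection step. Let $X$ be separable, metrizable and zero-dimensional. Let $O_i\subset X\times G$ be open sets such that the fiber of $\bigcap_iO_i$ over each point of $X$ is dense in $G$. Then $\bigcap_iO_i$ contains the graph of a continuous map $X\to G$. Indeed, fix a complete metric on $G$. Every open cover of a clopen subset of $X$ is refined by a clopen partition. We can therefore choose successively finer clopen partitions of $X$, and for each piece $C$ of the $i$th partition a nonempty open set $W_C\subset G$ of diameter less than $1/i$, such that $C\times\overline{W_C}\subset O_i$ and $\overline{W_C}\subset W_{C'}$ for the preceding piece $C'\supset C$. Intersecting these nested sets gives the map.

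Let $\Omega$ be the union of the open sets $O\subset G^{k-1}$ such that $f$ is constant on $O\cap\Gamma^{k-1}$. It is open and dense, and $f$ extends continuously to it. By density, $\delta f=\omega$ on every simplex all of whose faces lie in $\Omega$. Now pass to homogeneous coordinates, so that a $p$-simplex is a point of $G^{p+1}$ and $\omega$, $f$ and $\Omega$ are invariant under left translation.

Let $\Omega_k$ be the dense open set of $k$-simplices with all faces in $\Omega$. For $p=k,\dots,1$, let $\Omega_{p-1}$ be the set of $x\in G^p$ for which $\{y:(x,y)\in\Omega_p\}$ is dense in $G$. Each of these sets is an invariant dense $G_\delta$. To see this, write $\Omega_p=\bigcap_iO_i$ with $O_i$ open and dense. By Baire's theorem, $\Omega_{p-1}$ is the intersection of the projections of the sets $O_i\cap(G^p\times W)$, where $W$ runs over a countable basis of nonempty open sets, and these projections are open and dense. Note that $\Omega_{k-1}\subset\Omega$, and that $\Omega_0=G$ by invariance.

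For a $(p-1)$-chain $z$, let $z*y$ be $(-1)^p$ times the chain obtained by appending the vertex $y$ to each simplex. Set $\Sd=\mathrm{id}$ and $\eta=0$ in degree zero. For a $p$-simplex $\sigma$ with $1\le p\le k$, set
\[
\Sd\sigma=(\Sd\partial\sigma)*\beta(\sigma),\qquad
\eta\sigma=(\sigma-\Sd\sigma-\eta\partial\sigma)*\beta(\sigma).
\]
Here $\beta\colon G^{p+1}\to G$ is a continuous equivariant map, chosen so that all $(p+1)!$ terms of $\Sd\sigma$ lie in $\Omega_p$. To find it, note that the terms of $\Sd\partial\sigma$ lie in $\Omega_{p-1}$ by induction. The permitted pairs $(\sigma,\beta(\sigma))$ therefore form an invariant $G_\delta$ set with dense fibers. Select over the simplices with first vertex $1$ and extend equivariantly.

As for ordinary barycentric subdivision, $\Sd$ is a chain map and $\partial\eta+\eta\partial=\mathrm{id}-\Sd$. In each degree, both operators are fixed signed sums of simplices that depend continuously and equivariantly on $\sigma$. Hence $f\circ\Sd+\omega\circ\eta$ is a continuous invariant $(k-1)$-cochain that is defined everywhere. Its coboundary is $\omega\circ\Sd+\omega\circ\eta\partial=\omega$.
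\end{proof}

\section{Genus zero}

In this section $S=S^2\setminus E$, so every $P_j$ is a pair of pants.

\subsection{Cross-ratio classes}

The pure mapping class group of a sphere with four punctures is generated by three twists, one for each way of pairing the punctures, with the single relation that their product is trivial. Send these twists to $0$, $1$ and $-1$ and compose with a forgetful map. For distinct $a,b,c,d\in E$ this gives a continuous homomorphism $w(a,b;c,d)\colon G\to\ZZ$ with
\begin{equation}\label{eq:w}
w(a,b;c,d)(T_\gamma)=\bigl(\one_U(a)-\one_U(b)\bigr)\bigl(\one_U(c)-\one_U(d)\bigr)
\end{equation}
whenever $\gamma$ cuts off $U$. It is the winding number of a cross-ratio of the four ends.

Choose a point $x(V)$ in each member $V$ of the partitions, so that $x(V)=x(V_j)$ whenever $V$ is the child of $V_j$ containing $x(V_j)$. Each $P_i$ divides $E$ into three \textbf{branches}. We give $P_i$ a \textbf{marked end} in each branch: the points $x(V)$ for the children $V$ of $V_i$ and, if $i\ge1$, the point $x(V)$ for one fixed sibling $V$ of $V_i$.

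For $j\ge1$ let $c_j=x(V_j)$ and $d_j$ be the two marked ends of $P_j$ in $V_j$. For $i<j$ let $a_{ij}$ and $b_{ij}$ be the marked ends of $P_i$ in the two branches that do not face $P_j$. Since $P_i\not\subset D_j$, the ends $c_j$ and $d_j$ likewise lie in the two branches of $P_j$ that do not face $P_i$. Define
\begin{align*}
\lambda_{ij}&=w(a_{ij},b_{ij};c_j,d_j)&&\text{for }0\le i<j,\\
\lambda_{jj}&=w(c_j,a_{ij};d_j,b_{ij})&&\text{where $V_j$ is a child of $V_i$.}
\end{align*}
By \eqref{eq:w}, $\lambda_{jj}$ is $1$ on $T_{\gamma_j}$ and $0$ on $T_{\gamma_t}$ for $t\ne j$. For a block $R$ put
\[
I(R)=\{\lambda_{ij}: i<j,\ P_i\cup P_j\subset R\}\cup\{\lambda_{jj}:\gamma_j\subset R\}.
\]

\begin{lemma}\label{lem:vanish}
If $\lambda_{ij}\notin I(R)$, then $\lambda_{ij}$ vanishes on $\Gamma(R)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve in the interior of $R$. Suppose that $i<j$ and $P_i\not\subset R$. Then $\gamma$ lies in one component of $S\setminus P_i$. If this is the component facing $P_j$, then $\gamma$ does not separate $a_{ij}$ from $b_{ij}$. Otherwise it does not separate $c_j$ from $d_j$. In both cases \eqref{eq:w} is zero. The case $P_j\not\subset R$ is symmetric. Finally, if $\gamma_j\not\subset R$, then $\gamma$ misses both pairs of pants adjacent to $\gamma_j$. Three of the four ends defining $\lambda_{jj}$ then lie on the same side of $\gamma$, and \eqref{eq:w} is again zero.
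\end{proof}

Let $\widehat R$ be obtained by capping each boundary component of $R$ with a once-punctured disk. Forgetting all but one end in each component of $S\setminus R$ gives a homomorphism $\cF_R\colon\Gamma\to\cpmcg(\widehat R)$. On $\Gamma(R)$ it is the capping homomorphism, which is onto and whose kernel is free abelian on the boundary twists. Therefore
\begin{equation}\label{eq:split}
\bigl(\cF_R,(\lambda_{jj})_{\gamma_j\subset\partial R}\bigr)\colon\Gamma\longrightarrow\cpmcg(\widehat R)\times\ZZ^{\pi_0(\partial R)}
\end{equation}
restricts to an isomorphism on $\Gamma(R)$.

\subsection{Pure mapping class groups of finite type genus zero surfaces}

A \textbf{monomial} is a cup product $\lambda_{i_1j_1}\cdots\lambda_{i_kj_k}$ with $j_1<\dots<j_k$. The next lemma adapts Arnold's basis for the cohomology of the pure braid group \cite{Arnold} to our pants decomposition.

\begin{lemma}\label{lem:basis}
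Let $R$ be a finite type block. Then $H_*(\Gamma(R))$ is free abelian of finite rank, and the monomials with all factors in $I(R)$ form a basis of $H^*(\Gamma(R);\ZZ)$.
\end{lemma}

\begin{proof}
Write $R=P_{j_0}\cup\dots\cup P_{j_m}$ with $j_0<\dots<j_m$. Each union $R_s=P_{j_0}\cup\dots\cup P_{j_s}$ is a block. Let $F_s$ consist of the three marked ends of $P_{j_0}$ together with $d_{j_1},\dots,d_{j_s}$. This set has one end in each hole of $R_s$, and it contains the marked ends of all the pairs of pants in $R_s$. Put $\Lambda_s=\pmcg(S^2\setminus F_s)$.

By \eqref{eq:split}, $\Gamma(R)$ is the product of $\Lambda_m$ with a free abelian group whose coordinates are the $\lambda_{jj}$ with $\gamma_j\subset\partial R$. The other elements of $I(R)$ are pulled back from $\Lambda_m$. It suffices to show that their monomials give a basis for $\Lambda_m$. The group $\Lambda_0$ is trivial, and we use the Birman exact sequences
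\begin{equation}\label{eq:birman}
1\longrightarrow\pi_1(S^2\setminus F_{s-1})\longrightarrow\Lambda_s\xrightarrow{\ \pi\ }\Lambda_{s-1}\longrightarrow1.
\end{equation}

Put $j=j_s$. Evaluation on peripheral loops identifies $H^1(\ker\pi;\ZZ)$ with the integer valued functions on $F_{s-1}$ with sum zero. Pushing $d_j$ around $e\in F_{s-1}$ is a twist about a curve that cuts off $\{d_j,e\}$. So by \eqref{eq:w}, the class $\lambda_{ij}$ restricts to $\pm(\one_{a_{ij}}-\one_{b_{ij}})$ for $i=j_0,\dots,j_{s-1}$. The class $\lambda_{jj}$ restricts to $\pm(\one_{c_j}-\one_a)$ for some $a\ne c_j$.

Root the dual tree of $R_{s-1}$ at the hole containing $c_j$. Each pair $\{a_{ij},b_{ij}\}$ joins leaves of the two subtrees below $P_i$. Working up from the leaves, we see that these pairs are the edges of a spanning tree on $F_{s-1}\setminus\{c_j\}$. Adding $\{c_j,a\}$ gives a spanning tree on $F_{s-1}$. The restrictions above are therefore a basis of $H^1(\ker\pi;\ZZ)$. Since $\ker\pi$ is a free group, the Leray--Hirsch theorem completes the induction.
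\end{proof}

Pairwise compatible sets $U_1,\dots,U_k$ of holes of $R$ are cut off by disjoint curves. By the change of coordinates principle, the tuple of isotopy classes of these curves is unique up to the action of $\Gamma(R)$. Their twist cycle $[U_1,\dots,U_k]\in H_k(\Gamma(R))$ thus depends only on the sets. The following presentation is an integral form of Getzler's description of the homology of the framed little disks operad \cite{Getzler}. We include a direct proof.

\begin{lemma}\label{lem:present}
Let $R$ be a finite type block. The classes $[U_1,\dots,U_k]$ generate $H_k(\Gamma(R))$. A complete set of relations is given by {\rm(L1)} and {\rm(L2)} for sets of holes, where ``has at most one point'' is read as ``is empty or a single puncture.''
\end{lemma}

\begin{proof}
The relations (L1) are clear. In (L2) we may assume that the four parts are nonempty, since otherwise it follows from (L1). The curves for $W,X,Y,Z$ bound a four-holed sphere, which we can take to be disjoint from the curves for $U_2,\dots,U_k$. The lantern relation in this sphere gives (L2).

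We show by induction that twist cycles generate $H_*(\Lambda_s)$. The Leray--Hirsch isomorphism for \eqref{eq:birman} has the homological form
\[
H_k(\Lambda_s)\cong H_k(\Lambda_{s-1})\oplus\bigl(H_{k-1}(\Lambda_{s-1})\otimes H_1(\ker\pi)\bigr),
\]
with coordinates $\pi_*z$ and $\pi_*(\lambda_{ij_s}\cap z)$. A twist cycle $\xi$ of $\Lambda_{s-1}$ lifts to a twist cycle of $\Lambda_s$ if we place the new puncture next to an old puncture $e$. We may also adjoin to this lift the twist $T$ about a small curve enclosing these two punctures. As $\pi(T)=1$, the resulting cycle corresponds to $(0,\pm\xi\otimes[T])$. The classes $[T]$ generate $H_1(\ker\pi)$ as $e$ varies, which completes the induction. By \eqref{eq:split}, the K\"unneth formula and multilinearity, twist cycles also generate $H_*(\Gamma(R))$.

Suppose that $R$ has $r+1$ holes, of which $b\ge1$ are boundary components. By Lemma~\ref{lem:basis}, the total rank of $H_*(\Gamma(R))$ is $2^{b-1}r!$. To finish, it is enough to show that the abstractly presented group, summed over all $k\ge0$, is generated by that many elements.

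Number the holes $0,\dots,r$ so that $0$ is a boundary component. By (L1), a nonzero generator is given up to sign by a family of distinct nonempty subsets of $\{1,\dots,r\}$ in which any two members are nested or disjoint. Call a member \emph{large} if it has at least two elements. The \emph{pieces} of a large member $U$ are the maximal proper subsets of $U$ that are members or singletons. We induct on the number of large members, so we may discard terms that have fewer.

If $U$ has at least three pieces, group them into three nonempty sets $X,Y,Z$. Relation (L2) replaces $U$ by smaller sets. Repeating this, we may assume that every large member has exactly two pieces.

Now suppose that $U$ has a piece $Z$ containing $\min U$ and that its other piece is large, with pieces $X$ and $Y$. Apply (L2) to the argument $X\cup Y$, where $W$ is the complement of $U$. Each of the terms $W,X,Y,Z$ either vanishes by (L1) or has fewer large members. In the terms $X\cup Z$ and $Y\cup Z$, every large member still has two pieces, and the sum of the minima of the members has decreased. So this process also terminates.

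In the families that remain, the large members form chains
\[
\{i_1,i_2\}\subset\{i_1,i_2,i_3\}\subset\dots\subset\{i_1,\dots,i_t\}
\]
on disjoint sets, with $i_1$ the least element in each chain. Reading the chains as cycles of a permutation shows that there are $r!$ possibilities. There are $2^{b-1}$ choices for the members that are singletons.
\end{proof}

\subsection{Homology of exhaustions}

The \textbf{depth} of $\lambda_{ij}$ is the largest level $|t|$ with $P_i\cup P_j\subset D_t$, or $0$ if there is no such $t$. The classes of depth at least $n\geq1$ are exactly those in $\bigcup_{|t|=n}I(D_t)$. By Lemma~\ref{lem:vanish} and continuity, all the others vanish on $N_n$. For $n>l$, call a monomial \textbf{$(l,n)$-deep} if at least one of its factors has depth at least $n$ and all of its factors of smaller depth lie in $I(K_l)$.

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}
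\item $H_k(\Gamma)$ is free abelian, with a basis $\{e_M\}$ dual to the monomials $M$ of degree $k$.
\item For $n>l$, the image of $\bigoplus_{r<k}H_r(\Gamma_l)\otimes H_{k-r}(\Delta_n)$ in $H_k(\Gamma)$ is spanned by the $e_M$ for which $M$ is $(l,n)$-deep.
\item The map $\phi\mapsto q_\phi$ identifies $H^k(\Gamma;A)=\Hom(H_k(\Gamma),A)$ with the group of all $A$-valued lantern forms of degree $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_t$ be disjoint finite type blocks. No second index $j$ occurs in two of the sets $I(R_s)$. By Lemma~\ref{lem:basis} and the K\"unneth formula, the monomials in $\bigcup_sI(R_s)$ are therefore coordinates on the free abelian group $H_*(\prod_s\Gamma(R_s))$. All other monomials vanish on it by Lemma~\ref{lem:vanish}.

Homology commutes with direct limits. Applying the above to $K_m$ and letting $m\to\infty$ gives (1). Applying it to $K_l$ and the blocks $D_j\cap K_m$ with $|j|=n$ gives (2). Every clopen set is a union of members of $\cP_m$ for large $m$, so (3) follows from (1), the universal coefficient theorem and Lemma~\ref{lem:present}.
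\end{proof}

\subsection{Extending classes to the closure}

We represent a monomial $M=\lambda_{i_1j_1}\cdots\lambda_{i_kj_k}$ by the continuous cocycle $M(g_1,\dots,g_k)=\lambda_{i_1j_1}(g_1)\cdots\lambda_{i_kj_k}(g_k)$.

\begin{proposition}\label{prop:extend}
Let $k\geq1$ and $\phi\in H^k(\Gamma;A)$. The following are equivalent.
\begin{enumerate}
\item $\phi$ is the restriction of a class in $\Hc^k(G;A)$.
\item $q_\phi$ is tame.
\item For every $l$ there is an $n>l$ such that $\phi(e_M)=0$ for all $(l,n)$-deep monomials $M$.
\end{enumerate}
In this case $\sum_M\phi(e_M)M$ is a locally finite sum on $G^k$ and is a continuous cocycle extending $\phi$. For $A=\ZZ$ the conditions are also equivalent to the following.
\begin{enumerate}
\item[(4)] $\phi$ is the restriction of a class in $H^k(G;\ZZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We will use the following observation. Given $n$, every sufficiently small clopen set lies in a member of $\cP_n$. Compatible sets of this kind are nested or disjoint. If they have at least two points each, they are therefore cut off by disjoint curves in the surfaces $D_j$ of level $n$.

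(1)$\Rightarrow$(2). Let $\omega$ be a continuous cocycle extending $\phi$. Fix $U_1,\dots,U_r$, and let $T_1,\dots,T_r$ be the twists about disjoint curves that cut them off. If $U_{r+1},\dots,U_k$ are small, their twists can be chosen in $N_n$ for $n$ as large as we like. By \eqref{eq:torus} and continuity, $\omega$ takes the same value on the resulting twist cycle as on $\{T_1,\dots,T_r,1,\dots,1\}=0$.

(2)$\Rightarrow$(3). Fix $l$. Only finitely many clopen sets are unions of members of $\cP_l$. So a single $\epsilon$ works in the definition of tameness for all $r<k$ and all $U_1,\dots,U_r$ of this form. Choose $n>l$ so that $\cP_n$ has mesh less than $\epsilon$. By Lemma~\ref{lem:present} and the K\"unneth formula, twist cycles generate the homology of $\Gamma_l$ and of $\Delta_n$. Hence $\phi$ vanishes on the subgroup in Lemma~\ref{lem:limit}(2).

(3)$\Rightarrow$(1). For $g\in G$ and $n\geq1$, only finitely many $\lambda_{ij}$ of depth less than $n$ are nonzero somewhere on $gN_n$. This is because they are constant on this coset, the coset meets some $\Gamma_l$, and $I(K_l)$ is finite.

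Suppose that the sum is not locally finite at $\mathbf g\in G^k$. Then there are distinct monomials $M_s$ with $\phi(e_{M_s})\ne0$ and points $\mathbf g_s\to\mathbf g$ with $M_s(\mathbf g_s)\ne0$. Pass to a subsequence so that, in each of the $k$ positions, the factors of the $M_s$ are either all equal or all distinct. In a position of the second kind, the depth tends to infinity by the previous paragraph. There is at least one such position. Choose $l$ so that $I(K_l)$ contains the constant factors. For every $n>l$, the monomial $M_s$ is then $(l,n)$-deep for large $s$, contradicting (3). So the sum is locally finite, and hence a continuous cocycle. Its value on $e_M$ is $\phi(e_M)$.

The implication (1)$\Rightarrow$(4) is trivial, so it remains to prove (4)$\Rightarrow$(2). Suppose that tameness fails at $U_1,\dots,U_r$, and fix a multicurve $\sigma$ that cuts off these sets. By the opening observation, there are multicurves $\tau_1,\tau_2,\dots$ with $k-r$ components each, such that $\phi$ is nonzero on the twist cycle of every $\sigma\cup\tau_s$. We can choose them to be disjoint from $\sigma$ and from one another, and to leave every compact set. Twisting about all of these curves defines a homomorphism $\iota\colon\ZZ^\NN\to G$. If $\widetilde\phi\in H^k(G;\ZZ)$ extends $\phi$, then
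\[
(v_1,\dots,v_k)\longmapsto\widetilde\phi\bigl(\{\iota(v_1),\dots,\iota(v_k)\}\bigr)
\]
is multilinear and is nonzero on infinitely many tuples of standard basis vectors. This contradicts Lemma~\ref{lem:specker}.
\end{proof}

\subsection{Uniqueness of the extension}

The next lemma is where uniqueness depends on the genus being zero.

\begin{lemma}\label{lem:retract}
For $n>l$ there is a retraction $\rho=(\rho',\rho'')\colon\Gamma\to\Gamma_l\times\Delta_n$ such that $\rho'(\Delta_m)\subset\Gamma_l\cap\Delta_m$ for every $m<l$.
\end{lemma}

\begin{proof}
For a block $R$, compose \eqref{eq:split} with the inverse of its restriction to $\Gamma(R)$. This gives a retraction $\rho_R\colon\Gamma\to\Gamma(R)$. If $R'$ is a block disjoint from $R$, then $\rho_R$ kills $\Gamma(R')$. Indeed, $\cF_R$ sends it to classes supported in a once-punctured disk, and the other coordinates vanish by Lemma~\ref{lem:vanish}. Thus $\rho'=\rho_{K_l}$ and $\rho''=(\rho_{D_j})_{|j|=n}$ define a retraction.

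Let $g\in\Gamma(D_i)$ with $|i|=m<l$. Then $\cF_{K_l}(g)$ is supported inside $\gamma_i$, so it equals $\cF_{K_l}(g')$ for some $g'\in\Gamma(D_i\cap K_l)$. Multiply $g'$ by twists about the curves $\gamma_j\subset\partial K_l\cap D_i$ so that the corresponding $\lambda_{jj}$ agree on $g$ and $g'$. For the other curves of $\partial K_l$, the class $\lambda_{jj}$ vanishes on both $g$ and $g'$ by Lemma~\ref{lem:vanish}. Hence $\rho'(g)=g'\in\Gamma_l\cap\Delta_m$.
\end{proof}

We also need a way to extend cocycles using only finitely many simplices. A simplicial set is \emph{finite} if it has finitely many nondegenerate simplices.

\begin{lemma}\label{lem:finite}
Let $Z\subset B$ be simplicial sets such that $\bigoplus_pH_p(B,Z)$ is finitely generated. There is a finite simplicial subset $X\subset B$ with the following property. For every simplicial set $Y$ and every $A$-valued cocycle $u$ on $(Z\cup X)\times Y$, some cocycle on $B\times Y$ agrees with $u$ on $Z\times Y$.
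\end{lemma}

\begin{proof}
The free complex $C_*(B,Z)$ is chain homotopy equivalent to a finitely generated one. So it has a homotopy $h$ such that $\mathrm{id}-\partial h-h\partial$ has finitely generated image. Lift $h$ to a map $\widetilde h$ on $C_*(B)$ that vanishes on $C_*(Z)$. The chain map $\theta=\mathrm{id}-\partial\widetilde h-\widetilde h\partial$ is the identity on $C_*(Z)$, and its image lies in $C_*(Z\cup X)$ for some finite $X$.

Pull $u$ back by $\theta\otimes\mathrm{id}$, using the natural Eilenberg--Zilber equivalences. We get a cocycle on $B\times Y$ whose restriction to $Z\times Y$ differs from $u$ by a coboundary. Extend a primitive of this difference by zero and subtract its coboundary.
\end{proof}

\begin{proposition}\label{prop:inject}
The restriction $\Hc^k(G;A)\to H^k(\Gamma;A)$ is injective for every $k$.
\end{proposition}

\begin{proof}
For $k\le1$ this follows from density. Let $k\ge2$, and let $\omega$ be a continuous cocycle with $\omega|_\Gamma=\delta f_0$. By Lemma~\ref{lem:dense}, it is enough to find a locally constant primitive of $\omega|_\Gamma$.

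Write $B\Lambda$ for the nerve of a group $\Lambda$. Its $p$-simplices are the elements of $\Lambda^p$, and we multiply them coordinatewise. If $X\subset B\Gamma_l$ and $n>l$, then $X\cdot B\Delta_n$ is a simplicial subset of $B\Gamma$ isomorphic to $X\times B\Delta_n$. Exhaust $B\Gamma$ by finite simplicial subsets $X_1\subset X_2\subset\cdots$. We will construct integers $l_1<n_1<l_2<n_2<\cdots$ with $X_m\subset B\Gamma_{l_m}$, and cochains $f_m$ with $\delta f_m=\omega|_\Gamma$, such that
\begin{enumerate}
\item[(a)] $f_m=f_{m-1}$ on $O_{m-1}=\bigcup_{i<m}X_i\cdot B\Delta_{n_i}$, and
\item[(b)] $f_m(xy)=f_m(x)$ for all $(k-1)$-simplices $x$ of $X_m$ and $y$ of $B\Delta_{n_m}$.
\end{enumerate}
By (a), the $f_m$ stabilize to a primitive of $\omega|_\Gamma$ that agrees with $f_m$ on $O_m$. By (b), this primitive is locally constant.

Suppose that $f=f_{m-1}$ has been constructed. Choose $l=l_m$ larger than all the earlier integers, with $X_m\subset B\Gamma_l$. Put
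\[
Y_i=B(\Gamma_l\cap\Delta_{n_i}),\qquad Z_i=\bigcup_{t\le i}X_t\cdot Y_t\quad(i<m),\qquad Z=Z_{m-1}\cup X_m,
\]
where $Z_0$ is empty. We claim that $Z$ has finitely generated total homology. This holds for each $Y_i$ by Lemma~\ref{lem:basis}. The set $Z_{i-1}$ is invariant under right multiplication by $Y_i$, so
\[
Z_{i-1}\cap(X_i\cdot Y_i)=(Z_{i-1}\cap X_i)\cdot Y_i .
\]
Both this intersection and $X_i\cdot Y_i$ are products of a finite simplicial set with $Y_i$. The claim follows from the Mayer--Vietoris sequence and induction. Lemma~\ref{lem:finite} now applies to $Z\subset B\Gamma_l$ and gives a finite $X\subset B\Gamma_l$.

By continuity, we can choose $n=n_m>l$ such that $\omega(xy)=\omega(x)$ for the finitely many $k$-simplices $x$ of $X\cup X_m$ and all $k$-simplices $y$ of $B\Delta_n$. Define a cochain on $B\Gamma_l\times B\Delta_n$ by
\[
u(x,y)=f(xy)-f(x),\qquad\text{so that}\qquad\delta u(x,y)=\omega(xy)-\omega(x).
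\]
By (a) and (b) at the earlier stages, $u$ vanishes on $Z_{m-1}\times B\Delta_n$. By the choice of $n$, it is a cocycle on $(X\cup X_m)\times B\Delta_n$. It is therefore a cocycle on $(Z\cup X)\times B\Delta_n$. Let $\widetilde u$ be a cocycle on $B\Gamma_l\times B\Delta_n$ that agrees with $u$ on $Z\times B\Delta_n$. Using the retraction of Lemma~\ref{lem:retract}, set
\[
f_m=f-\rho^*\widetilde u .
\]
This is again a primitive of $\omega|_\Gamma$. For $i<m$, the map $\rho'$ sends $X_i\cdot B\Delta_{n_i}$ into $X_i\cdot Y_i$. So $\rho$ sends $O_{m-1}$ into $Z_{m-1}\times B\Delta_n$, where $\widetilde u$ vanishes. This gives (a). For $x$ in $X_m$ and $y$ in $B\Delta_n$ we have $f_m(xy)=f(xy)-u(x,y)=f(x)$, which does not depend on $y$. This gives (b).
\end{proof}

\subsection{Proof of Theorems \ref{thm:H1}, \ref{thm:cts} and \ref{thm:split}}

\begin{proof}[Proof of Theorem \ref{thm:cts}]
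The isomorphism follows from Lemma~\ref{lem:limit}(3) and Propositions \ref{prop:extend} and \ref{prop:inject}. Evaluating a cup product on \eqref{eq:torus} gives the shuffle product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H1}]
By Theorem~\ref{thm:dudley}, $H^1(G;\ZZ)=\Hc^1(G;\ZZ)$. The first statement is then the case $k=1$ of Theorem~\ref{thm:cts}. By Proposition~\ref{prop:extend}, the homomorphisms $G\to\ZZ$ are exactly the series $\sum m_{ij}\lambda_{ij}$ whose nonzero terms have bounded depth, and the integers $m_{ij}$ are uniquely determined. It remains to see that there are infinitely many $\lambda_{ij}$ of each depth $n$. For $n=0$, take the $\lambda_{0j}$. For $n\geq1$, choose an infinite $V_i$ of level $n$ and take the $\lambda_{ij}$ with $P_j\subset D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By Lemma~\ref{lem:limit}, a class on $\Gamma$ that vanishes on every $\Gamma_l$ is zero. So $\cJ^*$ is the kernel of $H^*(G;\ZZ)\to H^*(\Gamma;\ZZ)$. By Propositions \ref{prop:extend} and \ref{prop:inject}, $\Hc^*(G;\ZZ)$ maps isomorphically onto the image of this restriction. This gives the splitting. Clearly $\cJ^0=0$, and $\cJ^1=0$ by Theorem~\ref{thm:dudley}.

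Let $k\ge2$. Choose $D=D_j$ with $V_j$ infinite and $|j|=k-1$. There are $k-2$ further curves $\gamma_i$ that separate $D$ from $P_0$. Their twists and $\pmcg(D)$ generate a subgroup of $G$. As in \eqref{eq:split}, a forgetful map together with $\lambda_{jj}$ and these $\lambda_{ii}$ sends this subgroup isomorphically onto $\pmcg(\widehat D)\times\ZZ^{k-1}$. This product is thus a retract of $G$. By \cite[Theorem C]{Domat}, the abelianization of $\overline{\cpmcg(\Sigma)}$ has $\QQ$ as a direct summand for every infinite type surface $\Sigma$. Taking $\Sigma=\widehat D$ and applying the K\"unneth formula, we see that $\QQ$ is a direct summand of $H_{k-1}(G)$. Hence $\Ext(H_{k-1}(G),\ZZ)\ne0$. This group lies in $\cJ^k$ because $H_{k-1}(\Gamma)$ is free.
\end{proof}

Theorem~\ref{thm:H1} gives a simple way to write down homomorphisms. Let $\mu$ and $\nu$ be finitely additive integer valued measures of total mass zero, supported on complementary clopen sets. Then $q(U)=\mu(U)\nu(U)$ satisfies the conditions of the theorem. The classes on the flute surface in \cite{DP} have this form, with $\mu$ the difference of two point masses. Other measures give classes that depend on every end.

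\begin{corollary}
There are continuum many homomorphisms $G\to\ZZ$ that do not factor through the forgetful map to $\pmcg(S^2\setminus E')$ for any proper closed subset $E'\subset E$.
\end{corollary}

\begin{proof}
Let $Y$ be an infinite member of $\cP_1$. Every integer is a sum of two nonzero integers in infinitely many ways. Assigning masses level by level, we find continuum many measures $\mu$ on $Y$ of total mass zero that are nonzero on every member of the partitions properly contained in $Y$. Fix one such measure $\nu$ on $E\setminus Y$. The functions $q=\mu\nu$ are distinct.

If the corresponding homomorphism factors through $\pmcg(S^2\setminus E')$, then $q(U)$ depends only on $U\cap E'$. Choose $W\in\cP_n$ disjoint from $E'$, with $n\ge2$. If $W\subset Y$, let $U$ be another member of $\cP_1$. Otherwise let $U$ be a child of $Y$. In both cases $q(U)=0$ and $q(U\cup W)\ne0$.
\end{proof}

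\begin{remark}
Suppose that $\Sigma$ is planar of infinite type with $b$ compact boundary components. Glue a disk with two punctures $c,d$ to one component and unpunctured disks to the others, and let $a,a'$ be distinct ends of $\Sigma$. Then $w(c,a;d,a')$ is $1$ on the chosen boundary twist and $0$ on the others. So $\pmcg(\Sigma)\cong\pmcg(\widehat\Sigma)\times\ZZ^b$, and the boundary adds a summand $\ZZ^b$ to the group in Theorem~\ref{thm:H1}.
\end{remark}

\section{Genus one}

We keep the notation of Section~\ref{sec:setup}. The surfaces $D_j$ are planar whatever the genus of $S$. By the case $k=1$ of Lemma~\ref{lem:present}, a homomorphism $\Gamma(D_j)\to\ZZ$ is the same as a function on the clopen subsets of $V_j$ that vanishes on sets with at most one point and satisfies \eqref{eq:quad}. Hence
\[
\cG(E)=\varinjlim_n\Hom(\Delta_n,\ZZ).
\]

\subsection{Classes that vanish on compactly supported mapping classes}

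\begin{proposition}\label{prop:germ}
For $S$ of any finite genus, the kernel of $\Hc^2(G;\ZZ)\to H^2(\Gamma;\ZZ)$ is isomorphic to the cokernel of the restriction $\Hom(\Gamma,\ZZ)\to\cG(E)$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the group of functions $f\colon\Gamma\to\ZZ$ with $f(1)=0$ such that $\delta f(g,h)=f(g)+f(h)-f(gh)$ extends continuously to $G^2$. Let $\mathcal C\subset\mathcal B$ consist of the functions that themselves extend continuously to $G$. The map $f\mapsto[\delta f]$ identifies the kernel in question with $\mathcal B/(\mathcal C+\Hom(\Gamma,\ZZ))$.

If $f\in\mathcal B$, then $\delta f$ vanishes near $(1,1)$, so $f$ is a homomorphism on some $\Delta_n$. This defines a map $\mathcal B\to\cG(E)$. We must show that it is onto with kernel $\mathcal C$. It clearly kills $\mathcal C$. Conversely, suppose that $f$ vanishes on $\Delta_n$. For $g\in\Gamma$ and $u\in\Delta_n$ we have $f(gu)=f(g)-\delta f(g,u)$. So $f$ extends continuously to each coset $gN_n$, and $f\in\mathcal C$.

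Now let $\psi\in\Hom(\Delta_n,\ZZ)$. Choose representatives $r$ for the left cosets of $\Delta_n$ in $\Gamma$, including the identity, and set $f(ru)=\psi(u)$ for $u\in\Delta_n$. Then $f(gu)=f(g)+\psi(u)$ for all $g\in\Gamma$ and $u\in\Delta_n$. It follows that $\delta f(g,ru)=\delta f(g,r)$. Given $r$, choose $m=m(r)\ge n$ so that $r$ commutes with $\Delta_m$. Then also $\delta f(gv,r)=\delta f(g,r)$ for $v\in\Delta_m$. Thus $\delta f$ is constant on each set $g\Delta_{m(r)}\times r\Delta_n$. The closures $gN_{m(r)}\times rN_n$ of these sets form an open partition of $G^2$. So $f\in\mathcal B$, and its germ is that of $\psi$.
\end{proof}

\subsection{Homology of exhaustions}

Now let $S$ have genus one. We recall the first homology of finite type genus one surfaces from \cite{Korkmaz} and \cite[Lemmas 3.2 and 3.3]{DP}. The group $H_1(\Gamma_l)$ is generated by the class $\tau$ of a nonseparating twist and the classes $\partial_V$ of the twists about the holes $V\in\cP_l$. The only relations are $12\tau=\sum_V\partial_V$ and $\partial_V=0$ for punctures. Moreover, in a genus one surface, the class of the twist about a separating curve is the sum of the classes of the twists about the holes on its planar side.

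It follows that a homomorphism $\Gamma\to A$ is the same as a pair $(t,\mu)$, where $t\in A$ and $\mu$ is a finitely additive $A$-valued measure on $E$ that vanishes on isolated points and satisfies $\mu(E)=12t$. Its value on a separating twist is the measure of the set of ends on the planar side.

\begin{lemma}\label{lem:zero}
In genus one, the restriction $\Hc^2(G;\ZZ)\to H^2(\Gamma;\ZZ)$ is zero.
\end{lemma}

\begin{proof}
The classes $\partial_V$ with $V$ finite vanish in $H_1(\Gamma)$. So $H_1(\Gamma)$ is the direct limit of the groups generated by $\tau$ and the $\partial_V$ with $V\in\cP_l$ infinite, subject to $12\tau=\sum\partial_V$. These groups are free abelian, and each is a direct summand of the next. Hence $H_1(\Gamma)$ is free abelian. By the universal coefficient theorem, it suffices to show that a continuous class $\phi$ vanishes on $H_2(\Gamma_l;\QQ)$ for every $l$.

The group $\Gamma_l$ is a central extension of the pure mapping class group of a punctured torus by the group of boundary twists. The quotient has the rational homology of a moduli space $M_{1,p}$, and $H^1(M_{1,p};\QQ)=H^2(M_{1,p};\QQ)=0$ for all $p\ge1$; see \cite{AC}. By the Hochschild--Serre spectral sequence, $H_2(\Gamma_l;\QQ)$ is spanned by the cycles $\{T_{\gamma_i},T_{\gamma_j}\}$ for distinct boundary curves of $K_l$.

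Let $n>l$. In the genus one surface obtained by removing the interior of $D_i$, the twist $T_{\gamma_j}$ is homologous to the sum of the $T_{\gamma_t}$ with $|t|=n$ and $D_t\subset D_j$. The mapping classes of this surface commute with $T_{\gamma_i}$, so
\[
\{T_{\gamma_i},T_{\gamma_j}\}=\sum_t\{T_{\gamma_i},T_{\gamma_t}\}.
\]
All the $T_{\gamma_t}$ lie in $N_n$. By \eqref{eq:torus} and continuity, $\phi$ vanishes on every term once $n$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $S$ have genus one. For a continuous homomorphism $G\to A$, the measure $\mu$ vanishes on small sets. It is therefore zero, and $12t=0$. Conversely, every such $t$ is realized through the forgetful map $G\to SL(2,\ZZ)\to\ZZ/12\ZZ$. Since $\Gamma$ is dense, this computes $\Hc^1(G;A)$.

The image of $\Hom(\Gamma,\ZZ)$ in $\cG(E)$ is $\cM(E)$. Proposition~\ref{prop:germ} and Lemma~\ref{lem:zero} now give $\Hc^2(G;\ZZ)\cong\cG(E)/\cM(E)$. In finite genus at least two, each $H_1(\Gamma_l)$ is finite \cite{Korkmaz}. So $\Hom(\Gamma,\ZZ)=0$, and the kernel in Proposition~\ref{prop:germ} is all of $\cG(E)$.

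Finally, choose a sequence of distinct ends $a_1,b_1,c_1,d_1,a_2,\dots$ converging to an end that is not in the sequence. For $(m_s)\in\prod_\NN\ZZ$ define
\[
q(U)=\sum_sm_s\bigl(\one_U(a_s)-\one_U(b_s)\bigr)\bigl(\one_U(c_s)-\one_U(d_s)\bigr).
\]
The sum is finite for each clopen set $U$, and it defines an element of $\cG(E)$. This germ is zero if $m_s=0$ for all large $s$. On the other hand, let $X$ and $Y$ be small disjoint clopen neighborhoods of $a_s$ and $c_s$ containing no other points of the sequence. Then $q(X)=q(Y)=0$ and $q(X\cup Y)=m_s$, and we can make the diameter of $X\cup Y$ tend to zero with $s$. So if infinitely many $m_s$ are nonzero, the germ is not additive and does not lie in $\cM(E)$. This embeds $\prod_\NN\ZZ/\bigoplus_\NN\ZZ$ in $\cG(E)/\cM(E)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APV} J.~Aramayona, P.~Patel and N.~G.~Vlamis, \emph{The first integral cohomology of pure mapping class groups}, Int. Math. Res. Not. IMRN (2020), 8973--8996.

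\bibitem{AC} E.~Arbarello and M.~Cornalba, \emph{Divisors in the moduli spaces of curves}, Surveys in Differential Geometry XIV, International Press, 2009; arXiv:0810.5373.

\bibitem{Arnold} V.~I.~Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem{Domat} G.~Domat, \emph{Big pure mapping class groups are never perfect}, with an appendix with R.~Dickmann, Math. Res. Lett. \textbf{29} (2022); arXiv:2007.14929.

\bibitem{DP} G.~Domat and P.~Plummer, \emph{First cohomology of pure mapping class groups of big genus one and zero surfaces}, New York J. Math. \textbf{26} (2020); arXiv:1904.10565.

\bibitem{Dudley} R.~M.~Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. \textbf{28} (1961), 587--594.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Getzler} E.~Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. \textbf{159} (1994), 265--285.

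\bibitem{Korkmaz} M.~Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. \textbf{26} (2002), 101--114.

\bibitem{Michael} E.~Michael, \emph{Selected selection theorems}, Amer. Math. Monthly \textbf{63} (1956), 233--238.

\bibitem{Moore} C.~C.~Moore, \emph{Group extensions and cohomology for locally compact groups. III}, Trans. Amer. Math. Soc. \textbf{221} (1976), 1--33.

\bibitem{PW} M.~Palmer and X.~Wu, \emph{Big mapping class groups with uncountable integral homology}, Doc. Math. \textbf{29} (2024); arXiv:2212.11942.

\bibitem{PV} P.~Patel and N.~G.~Vlamis, \emph{Algebraic and topological properties of big mapping class groups}, Algebr. Geom. Topol. \textbf{18} (2018), 4109--4142.

\bibitem{Specker} E.~Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. \textbf{9} (1950), 131--140.

\end{thebibliography}

\end{document}
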